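\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Binomiality of linear concentration models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biaggi, Draisma and Mi\v{s}inov\'a determined the connected colored
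graphs, with separate colors for vertices and edges, whose Gaussian model
has a toric vanishing ideal. We solve the same problem for an arbitrary
linear space of concentration matrices: the toric models are exactly
those obtained from triangle-regular block graphs by a unipotent
congruence of an explicit kind. Consequently, every toric linear
concentration model has an ideal generated in degree at most two and a
rational maximum likelihood estimator. We also give the combinatorial
criterion for arbitrary colored graphs, and prove that an uncolored
graphical model is binomial after a linear coordinate change only if the
graph is a block graph.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic statistical model with a prime binomial ideal has a monomial
parametrization, and questions about its equations become combinatorial.
For Gaussian graphical models, the search for such ideals grew out of
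work of Sturmfels and Uhler \cite{SU}. Misra and Sullivant \cite{MS}
showed that block graphs have binomial ideals, and Coons, Maraj, Misra
and Sorea \cite{CMMS} extended this to block graphs colored by the orbits
of a group. The exact condition on the coloring was found by Biaggi,
Draisma and Mi\v{s}inov\'a \cite{BDM}. A parallel line of work allows
linear coordinate changes; see \cite{MP,KV,BDGMM} for tests based on
symmetry Lie algebras and \cite{CMR} for families of examples.

In this paper we do not assume that the model comes from a graph. Let
$\cL$ be a linear subspace of the space $\Sym^n$ of real symmetric
$n\times n$ matrices that contains a positive definite matrix. Its
\emph{linear concentration model} is
\[
\{K^{-1}\mid K\in\cL \text{ positive definite}\}.
\]
We write $X_\cL$ for the complex Zariski closure of this set and $I_\cL$
for its ideal in the variables $\sigma_{ij}=\sigma_{ji}$. We call $I_\cL$
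\emph{binomial} if it is generated by polynomials with at most two terms,
and \emph{toric} if it is generated by variables and differences
$\sigma^\alpha-\sigma^\beta$.

A graph $G$ on $[n]=\{1,\dots,n\}$ with colored vertices and edges defines
such a space $\cL_G$, provided that it contains a positive definite
matrix: the entries at non-edges vanish, and entries of the same color
are equal. We then write $X_G$ and $I_G$. Call $G$ \emph{separated} if no
color is used for both a vertex and an edge. The main theorem of
\cite{BDM} says that for connected, separated $G$ the ideal $I_G$ is toric
if and only if $G$ is a triangle-regular block graph. (In that case $I_G$
contains no variables, so that ``toric'' is the notion called ``binomial''
in \cite{BDM}.) Our main result is that these graphs, allowed to be
disconnected, account for all toric linear concentration models.

\begin{theorem}\label{thm:Main}
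Let $\cL\subseteq\Sym^n$ be any linear space containing a positive
definite matrix. Then $I_\cL$ is toric if and only if
\[
X_\cL=(\Id+N)\,X_G\,(\Id+N)^T
\]
for a triangle-regular block graph $G$ on $[n]$ and a matrix $N$ that is
admissible for $G$.
\end{theorem}

Admissible matrices are nilpotent matrices subject to explicit linear and
quadratic conditions; see Definition~\ref{def:adm}. They are really
needed: for instance, the matrices $(a_{\min(i,j)})_{i,j}$ form a toric
linear concentration model that does not come from a colored graph. For
colored graphs themselves we remove both hypotheses of \cite{BDM}.

\begin{theorem}\label{thm:Colored}
Let $G$ be any colored graph such that $\cL_G$ contains a positive
definite matrix.
\begin{enumerate}
\item The ideal $I_G$ is toric if and only if $G$ is separated and is a
triangle-regular block graph.
\item If $G$ is separated and $I_G$ is binomial, then $I_G$ is toric.
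\end{enumerate}
\end{theorem}

When components share colors, this question cannot be decided one
component at a time. For example, an edge and an isolated vertex are each
toric, but their union with a single vertex color is not.

As an application, we decide for uncolored graphs, that is, graphs with
all colors distinct, whether a coordinate change can help. Kahle and Vill
\cite[Section~6]{KV} verified the following by computer for graphs on at
most five vertices, and \cite{BDGMM} records it as an experimental
finding.

\begin{corollary}\label{cor:GL}
The ideal of an uncolored graph $G$ is binomial after some invertible
linear change of the coordinates $\sigma_{ij}$ if and only if $G$ is a
block graph.
\end{corollary}

\begin{proof}
Block graphs need no coordinate change. For the converse, let $\Gamma$ be
the group of invertible linear maps of $\Sym^n\otimes\CC$ that preserve
$X_G$. If $I_G$ is binomial in some coordinates, then some torus in
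$\Gamma$ has a dense orbit in $X_G$. Since maximal tori are conjugate,
every maximal torus then has a dense orbit, as observed in \cite{KV}. The
maps $\sigma_{ij}\mapsto d_id_j\sigma_{ij}$ form a torus in $\Gamma$, and
the characters $d_id_j$ with $i\le j$ are pairwise distinct. A maximal
torus containing these maps is therefore diagonal in the original
coordinates. Thus $I_G$ itself is binomial, and Theorem~\ref{thm:Colored}
applies.
\end{proof}

Theorem~\ref{thm:Main} also shows that toricity alone forces strong
algebraic and statistical properties.

\begin{corollary}\label{cor:Cons}
If $I_\cL$ is toric, then it is generated in degree at most two, and the
maximum likelihood estimator of the model is a rational function of the
sample covariance matrix.
\end{corollary}

Section~\ref{sec:Def} collects definitions, and Section~\ref{sec:Thm}
gives the full form of the main theorem. Section~\ref{sec:Col} proves
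Theorem~\ref{thm:Colored}, including a short proof of the case treated in
\cite{BDM}. In Section~\ref{sec:Deg} we degenerate an arbitrary toric model
to a triangle-regular block graph, and in Section~\ref{sec:Rigid} we show
that the model is congruent to this limit. Section~\ref{sec:End} proves
Corollary~\ref{cor:Cons} and shows that our hypotheses cannot be dropped.

\section{Definitions and preliminaries}\label{sec:Def}

\subsection{Reciprocal varieties and binomial ideals}

We use the inner product $\langle A,B\rangle=\tr(A^TB)$. The variety
$X_\cL$ is an irreducible cone of dimension $\dim\cL$. Its invertible
points are the inverses of the invertible elements of $\cL\otimes\CC$. At
such a point $\Sigma$ it is smooth, with tangent space spanned by
$\Sigma\cL\Sigma$. For invertible $U$, the variety of $U^{-T}\cL U^{-1}$
is $UX_\cL U^T$.

The \emph{support} $S$ of an irreducible variety is the set of coordinates
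that do not vanish identically on it. Its ideal is binomial if and only
if the variety is the closure of a coset of a subtorus of $(\CC^*)^S$, and
toric if and only if it is the closure of a subtorus
\cite[Section~2]{ES}. We use the following immediate consequences.

\begin{lemma}\label{lm:toric}
Let $X$ be irreducible of dimension $d$, with binomial ideal and support
$S$, and let $x_1,\dots,x_d$ be coordinates that are algebraically
independent on $X$. Every coordinate $f\in S$ satisfies
$f^m=\kappa x^\alpha$ on $X$ for some $m\ge1$, $\kappa\neq0$ and
$\alpha\in\Z^d$. If the ideal is toric, then $\kappa=1$, and moreover:
\begin{enumerate}
\item $X$ is closed under coordinatewise products, and the closure of any
coordinate projection of $X$ has a toric ideal;
\item the points of $X$ that are positive on $S$ are the points
$(e^{v_f})_{f\in S}$ with $v$ in a subspace of $\R^S$ defined over $\Q$,
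and on these points $(x_1,\dots,x_d)$ takes all values in $\R_{>0}^d$.
\hfill$\square$
\end{enumerate}
\end{lemma}

\subsection{Triangle-regular block graphs}

Graphs are finite and simple, and need not be connected. A \emph{block} is
a maximal connected subgraph without a cut vertex of its own, and a
\emph{block graph} is a graph whose blocks are complete. In a block graph,
two vertices $i,j$ of the same component are joined by a unique shortest
path $i\leftrightarrow j$, and its interior vertices are cut vertices.

We write $\lambda(i)$ and $\lambda(ij)$ for the colors of a vertex and of
an edge. The next definition is that of \cite{BDM}.

\begin{definition}
A colored graph is \emph{triangle-regular} if it is separated and
\begin{itemize}
\item[(R1)] the multiset of colors of the edges at a vertex $i$ depends
only on $\lambda(i)$;
\item[(R2)] for an edge $ij$, the multiset $\{\lambda(i),\lambda(j)\}$
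depends only on $\lambda(ij)$;
\item[(R3)] for an edge $ij$, the multiset of unordered pairs
$\{\lambda(ik),\lambda(jk)\}$, where $k$ runs over the common neighbors of
$i$ and $j$, depends only on $\lambda(ij)$.
\end{itemize}
\end{definition}

Let $G$ be separated. The letters $a,b,p,q,r$ denote vertex colors and $c$
denotes an edge color. Let $V_p$ be the set of vertices of color $p$, let
$E_p$ be its diagonal indicator matrix, and let $A_c$ be the adjacency
matrix of the edges of color $c$. The $E_p$ and $A_c$ form a basis of
$\cL_G$. We write $B[p,q]$ for the submatrix of $B$ with rows $V_p$ and
columns $V_q$. Under (R2), each edge color $c$ has two \emph{end colors},
possibly equal.

\begin{lemma}\label{lm:basic}
Let $G$ be a triangle-regular block graph.
\begin{enumerate}
\item $\cL_G$, $\cL_G^\perp$ and $X_G$ are mapped into themselves by
$B\mapsto DBD$ for every $D=\sum_pd_pE_p$.
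\item The degree of a vertex, and whether it is a cut vertex, depend only
on its color.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2), $DA_cD$ is a multiple of $A_c$. This gives (1), first for
invertible $D$ and then by continuity. A vertex $i$ is not a cut vertex if
and only if each edge at $i$ lies in $\deg(i)-1$ triangles. So (2) follows
from (R1) and (R3).
\end{proof}

\section{Statement of the main theorem}\label{sec:Thm}

Let $G$ be a triangle-regular block graph. A position $(i,j)$ is
\emph{inner} if $i$ and $j$ lie in the same component, and \emph{outer}
otherwise. Let $\pi(B)$ be the matrix $B$ with its outer entries set to
zero. We call $B$ inner if $\pi(B)=B$, and outer if $\pi(B)=0$.

Take a parameter $z_p\ne0$ for each vertex color and a parameter $s_c$ for
each edge color. Let $\Omega(z,s)$ be the inner matrix with entries
\begin{equation}\label{eq:Omega}
\omega_{ii}=z_{\lambda(i)},\qquad
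\omega_{ij}=\frac{\prod_{e\text{ edge of }i\leftrightarrow j}s_{\lambda(e)}}
{\prod_{k\text{ interior to }i\leftrightarrow j}z_{\lambda(k)}}
\quad(i\neq j).
\end{equation}
Up to a monomial change of parameters, this is the shortest path map of
\cite{MS,CMMS,BDM}. Proposition~\ref{prop:suff} will show that it
parametrizes $X_G$. Let $W_G$ be the real span of the real matrices
$\Omega(z,s)$. It has a basis of $0/1$ matrices, one for each monomial
in~\eqref{eq:Omega}.

\begin{definition}\label{def:adm}
A real $n\times n$ matrix $N$ is \emph{admissible} for $G$ if, with
$U=\Id+N$,
\begin{itemize}
\item[(A1)] $N$ is nilpotent and outer, and its rows at cut vertices are
zero;
\item[(A2)] $\pi(N\Omega N^T)\in\cL_G$ for all $\Omega\in W_G$;
\item[(A3)] as a linear function of $\Omega\in W_G$, each outer entry of
$U\Omega U^T$ is either zero or equal to an inner entry of $U\Omega U^T$.
\end{itemize}
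\end{definition}

\begin{theorem}[Classification of toric linear concentration models]
\label{thm:Full}
Let $\cL\subseteq\Sym^n$ be a linear space containing a positive definite
matrix. Then $I_\cL$ is toric if and only if $\cL=U^{-T}\cL_GU^{-1}$,
where $G$ is a triangle-regular block graph and $U-\Id$ is admissible for
$G$. In this case $\pi$ restricts to an isomorphism $X_\cL\to X_G$, and
$I_\cL$ is generated by the relations among the monomials~\eqref{eq:Omega}
and the variables and linear binomials given by \textup{(A3)}. If
moreover $\Id\in\cL$, one can take $U=\Id$.
\end{theorem}

\begin{example}
Give $[n]$ the structure of a meet-semilattice. Let $G$ have no edges and
$n$ colors, and put $N_{ij}=1$ if $j$ lies strictly below $i$ and
$N_{ij}=0$ otherwise. Then $N$ is admissible, and $X_\cL$ consists of the
matrices $(a_{i\wedge j})_{i,j}$. The congruence is the classical
factorization of meet matrices \cite{Lin}.
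\end{example}

\begin{example}
Let $G$ consist of three disjoint uncolored paths with ends $i_k\ne j_k$,
where $k\in\Z/3\Z$. Let $N$ have a $1$ in the positions $(i_k,j_{k+1})$ and
zeros elsewhere. Then $N$ is admissible. The nonzero outer entries are
$\sigma_{i_k,l}=\sigma_{j_{k+1},l}$ for $l$ on path $k+1$. So the
components can depend on each other cyclically.
\end{example}

\section{Colored graphs with a binomial vanishing ideal}\label{sec:Col}

The three propositions in this section together prove
Theorem~\ref{thm:Colored}. The first combines the classical inversion
formula for decomposable graphs \cite{Lau} with a variant of the Jordan
algebra computation in \cite{CMMS,BDM}.

\begin{proposition}\label{prop:suff}
If $G$ is a triangle-regular block graph, then $X_G$ is the closure of
the set of matrices $\Omega(z,s)$. In particular, $I_G$ is toric, and every
point of $X_G$ without zeros on the diagonal is of the form $\Omega(z,s)$.
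\end{proposition}

\begin{proof}
Both varieties are irreducible of dimension $\dim\cL_G$, so one inclusion
suffices. For positive $z$ we have $\Omega(z,s)=D\,\Omega(1,y)D$, where
$D=\sum_p\sqrt{z_p}E_p$ and $y_c=s_c/\sqrt{z_az_b}$ for $c$ with end colors
$a,b$. By Lemma~\ref{lm:basic} it is enough to show that
$R=\Omega(1,y)$ has its inverse in $\cL_G$ for small $y$.

For a block $C$, let $R_C=\Id_C+Y_C$ be the principal submatrix on $C$.
Padding with zeros, put
\[
K=\Id+\sum_C(R_C^{-1}-\Id_C).
\]
Fix a vertex $j$. For a block $C$ in its component, let $k$ be the vertex
of $C$ nearest to $j$. Then $R_{ij}=R_{ik}R_{kj}$ for $i\in C$, so the
summand of $C$ maps column $j$ of $R$ to
$-\sum_{i\in C\setminus\{k\}}R_{ij}e_i$. The sets $C\setminus\{k\}$
partition the component with $j$ removed. Hence $K=R^{-1}$.

We claim that for each $m\ge0$ and each edge $ij$, with block $C$, both
$(Y_C^m)_{ij}$ and $(Y_C^m)_{ii}+(Y_C^m)_{jj}$ depend only on
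$\lambda(ij)$. Write $Y=Y_C$ and $B=Y^m$, and let $k$ run over
$C\setminus\{i,j\}$, the set of common neighbors of $i$ and $j$. Then
\begin{align*}
2(YB)_{ij}&=Y_{ij}(B_{ii}+B_{jj})+\sum_k(Y_{ik}B_{jk}+Y_{jk}B_{ik}),\\
(YB)_{ii}+(YB)_{jj}&=2Y_{ij}B_{ij}+\sum_k(Y_{ik}B_{ik}+Y_{jk}B_{jk}).
\end{align*}
So the claim follows from (R3) by induction. As
$R_C^{-1}=\sum_m(-Y_C)^m$, the entry $K_{ij}$ depends only on
$\lambda(ij)$. Finally, $K_{ii}=1-\sum_{j\sim i}K_{ij}y_{\lambda(ij)}$
depends only on $\lambda(i)$, by (R1). Thus $K\in\cL_G$.
\end{proof}

For the converse we read off regularity from low-order terms of a sum
over walks, as in \cite[Section~4]{BDM}. We use a limit towards singular
Laplacian matrices to control the coefficients and the end colors.

\begin{proposition}\label{prop:nec}
If $G$ is separated and $I_G$ is binomial, then $G$ is a triangle-regular
block graph.
\end{proposition}

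\begin{proof}
Write $K=\sum_pd_pE_p-\sum_cy_cA_c$ and $K^{-1}=(\sigma_{ij})$. As a power
series in $y$,
\begin{equation}\label{eq:walk}
\sigma_{ij}=\sum_{i=v_0\sim v_1\sim\dots\sim v_\ell=j}
\frac{y_{\lambda(v_0v_1)}\cdots y_{\lambda(v_{\ell-1}v_\ell)}}
{d_{\lambda(v_0)}\cdots d_{\lambda(v_\ell)}}.
\end{equation}
Put $\theta_p=\sigma_{ii}$ for one chosen vertex $i$ of color $p$, and
$\theta_c=\sigma_{ij}/(\theta_{\lambda(i)}\theta_{\lambda(j)})$ for one
chosen edge $ij$ of color $c$. Their lowest-order terms in $y$ are $1/d_p$
and $y_c$. So the chosen entries are algebraically independent. By
Lemma~\ref{lm:toric}, some power of each nonzero $\sigma_{ij}$ is a
constant times a Laurent monomial in $\theta$. Comparing lowest-order
terms, we find that all shortest paths from $i$ to $j$ carry the same
multiset of colors, and that for any of them, say $\gamma$,
\begin{equation}\label{eq:geo}
\sigma_{ij}=g_{ij}\prod_{v\in V(\gamma)}\theta_{\lambda(v)}
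\prod_{e\in E(\gamma)}\theta_{\lambda(e)}.
\end{equation}
Here $g_{ij}$ is the number of shortest paths.

In particular $\sigma_{ii}=\theta_{\lambda(i)}$ for all $i$. The part
of~\eqref{eq:walk} of degree two shows that the multiset of pairs
$(\lambda(ij),\lambda(j))$ with $j\sim i$ depends only on $\lambda(i)$.
This implies (R1).

Next let $x,h\in\R^n_{>0}$ be constant on each $V_p$. Let $K_\epsilon$ have
the entry $-1$ at each edge and the diagonal entries
$\sum_{j\sim i}x_j/x_i+\epsilon h_i$. By the previous paragraph,
$K_\epsilon\in\cL_G$. The quadratic form of $K_0$ is
$v\mapsto\sum_{ij\in E(G)}x_ix_j(v_i/x_i-v_j/x_j)^2$, so its kernel is
spanned by the restrictions of $x$ to the components. Hence, for $i,j$ in
a component $H$,
\begin{equation}\label{eq:PF}
\lim_{\epsilon\downarrow0}\epsilon\,(K_\epsilon^{-1})_{ij}
=\frac{x_ix_j}{\sum_{k\in H}h_kx_k^2}.
\end{equation}
Equation~\eqref{eq:geo} says that $\sigma_{ij}$ times the product of the
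diagonal entries at the interior vertices of $\gamma$ is $g_{ij}$ times the
product of the entries at its edges. The limit~\eqref{eq:PF} therefore
gives $g_{ij}=1$.

For any edge $ij$ of color $c$ we have
$\theta_c=\sigma_{ij}/(\sigma_{ii}\sigma_{jj})$. So by~\eqref{eq:PF} the
expression $\sum_{k\in H}h_kx_k^2/(x_ix_j)$ is the same function of $x$ and
$h$ for all edges of color $c$. Comparing coefficients with respect to
$h$, we see that the monomial $x_ix_j$ in the values of $x$ on the color
classes depends only on $c$. This is (R2). Now~\eqref{eq:geo} shows that
$\sigma_{ij}$ depends only on $\lambda(ij)$, and its part of degree two
gives (R3).

Finally, let $i\sim k\sim j$ be an induced path. Then~\eqref{eq:geo} gives
$\sigma_{ij}-\sigma_{ik}\sigma_{kj}/\sigma_{kk}=0$. The left-hand side is
the $(i,j)$ entry of the inverse of the matrix obtained from $K$ by
deleting row and column $k$. So it is the sum~\eqref{eq:walk} over the
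walks that avoid $k$, and there are no such walks. Thus no block contains
an induced path on three vertices, and all blocks are complete.
\end{proof}

\begin{proposition}\label{prop:shared}
If $\cL_G$ contains a positive definite matrix and $I_G$ is toric, then
$G$ is separated.
\end{proposition}

\begin{proof}
Suppose that some edge has a vertex color, and take $K\in\cL_G$ positive
definite. Raise the entries that have a vertex color to the power $m$ and
set all others to zero. The result lies in $\cL_G$. It equals
$D(\Id+Y)D$, where $D$ is positive diagonal and $Y\ne0$ is nonnegative
with zero diagonal. Let $\epsilon=Y_{ij}$ be the largest entry of $Y$.
Since $K_{kl}^2<K_{kk}K_{ll}$ for $k\neq l$, we have $\epsilon\to0$ as
$m\to\infty$.

The entrywise square $R$ of $(\Id+Y)^{-1}$ satisfies
$R=\Id+O(\epsilon^2)$ and $R_{ij}=\epsilon^2+O(\epsilon^3)$. So for large
$m$ the matrix $D^2R^{-1}D^2$ has a positive diagonal and a negative
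$(i,j)$ entry. It lies in $\cL_G$ by Lemma~\ref{lm:toric}(1). This is
impossible, because the edge $ij$ has a vertex color.
\end{proof}

\begin{proof}[Proof of the implication $\Leftarrow$ in
Theorem~\ref{thm:Full}]
Let $N$ be admissible and $\Omega=\Omega(z,s)$ positive definite. Since
$N\Omega$ is outer,
\begin{equation}\label{eq:inner}
\pi(U\Omega U^T)=\Omega+\pi(N\Omega N^T).
\end{equation}
The last term lies in $\cL_G$ and has zero rows at cut vertices. For
non-adjacent $i\ne j$, the monomial $\omega_{ij}$ involves only colors of
cut vertices and of edges at cut vertices. So the right-hand side
of~\eqref{eq:inner} is again of the form $\Omega(z',s')$.

By (A3) there is a map $\Phi$, which fills each outer position with zero
or with a copy of a fixed inner entry, such that
$U\Omega U^T=\Phi(\pi(U\Omega U^T))$. Hence $X_\cL\subseteq\Phi(X_G)$, and
equality holds by dimension. This shows that $I_\cL$ is toric and proves
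the statements about $\pi$ and the generators.
\end{proof}

\section{Every toric model degenerates to a triangle-regular block graph}
\label{sec:Deg}

In this section and the next, $\cL$ contains a positive definite matrix
and $I_\cL$ is toric.

\subsection{Finding the graph}

The first lemma proves the last statement of Theorem~\ref{thm:Full}.

\begin{lemma}\label{lm:Id}
If $\Id\in\cL$, then $\cL=\cL_G$ for a triangle-regular block graph $G$.
\end{lemma}

\begin{proof}
The space $\cL$ is the real tangent space of $X_\cL$ at $\Id$, so it is cut
out by the differentials at $\Id$ of the generators of $I_\cL$. A
generator that is a variable is off-diagonal. In a generator
$\sigma^\alpha-\sigma^\beta$, either both monomials vanish at $\Id$, or
both involve only diagonal variables. In the first case, the differential
of each monomial is zero or a single off-diagonal coordinate. Thus $\cL$
is the direct sum of a space of off-diagonal matrices defined by zeros
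and equalities, and a space $\mathcal D$ of diagonal matrices. The latter
is defined by the equations $\sum_i(\alpha_{ii}-\beta_{ii})D_{ii}=0$ from
the second case.

For $D\in\mathcal D$ and small $\epsilon$ we have
$(\Id-\epsilon D)^{-1}\in X_\cL$, so
$\sum_i(\alpha_{ii}-\beta_{ii})\log(1-\epsilon D_{ii})=0$. The coefficient
of $\epsilon^2$ shows that $D^2\in\mathcal D$. Hence $\mathcal D$ is an
algebra containing $\Id$, and it is spanned by the indicator matrices of a
partition of $[n]$. So $\cL=\cL_G$ with $G$ separated, and
Proposition~\ref{prop:nec} applies.
\end{proof}

For $u\in\Z^n$, let $t^u$ be the diagonal matrix with entries $t^{u_i}$,
and let $\cL^u$ be the limit of $t^{-u}\cL t^{-u}$ in the Grassmannian as
$t\to0$. The next lemma is a form of the standard description of
degenerations of toric varieties; compare \cite{Stu}.

\begin{lemma}\label{lm:proj}
If $\cL^u$ contains a positive definite matrix, then $X_{\cL^u}$ is the
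closure of the projection of $X_\cL$ to the support of $X_{\cL^u}$. In
particular, its ideal is toric.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of this projection. By Lemma~\ref{lm:toric} its
ideal is toric. A general point $\Sigma$ of $X_{\cL^u}$ is a limit of
points $\Sigma_t\in t^uX_\cL t^u$, so none of the remaining coordinates
vanishes on $Y$. If $\sigma^\alpha-\sigma^\beta$ vanishes on $Y$, then
$\Sigma_t^\alpha=t^m\Sigma_t^\beta$ for an integer $m$. Both monomials have
nonzero limits, so $m=0$ and $\Sigma^\alpha=\Sigma^\beta$. Thus
$X_{\cL^u}\subseteq Y$. Equality follows because $Y$ is irreducible of
dimension at most $\dim\cL$.
\end{proof}

\begin{proposition}\label{prop:deg}
There are $u\in2\Z^n$ and a triangle-regular block graph $G$ with
$\cL^u=\cL_G$.
\end{proposition}

\begin{proof}
The entrywise square of a general positive definite point of $X_\cL$ has
the form $(e^{v_{ij}})$ on the support, with $v$ in the subspace of
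Lemma~\ref{lm:toric}(2), and $2v_{ij}<v_{ii}+v_{jj}$ for $i\ne j$. The
subspace is rational, so it also contains a solution $v$ of these
inequalities with entries in $4\Z$. Put $u_i=v_{ii}/2$. The points
$(t^{u_i+u_j-v_{ij}})$ of $t^uX_\cL t^u$ tend to $\Id$, and so do their
inverses. Hence $\Id\in\cL^u$. Now apply Lemmas~\ref{lm:proj}
and~\ref{lm:Id}.
\end{proof}

\subsection{The outer entries}

Fix such $u$ and $G$, and put $\cL_t=t^{-u}\cL t^{-u}$. The limit $\cL_G$
is stable under congruence by $t^u$, so it contains $t^{2u}$. Thus $u$ has
a constant value $u_p$ on each $V_p$. For small $t$, and then for all
$t\neq 0$, the space $\cL_t$ is a complement of $\cL_G^\perp$. So
\[
\cL_t=\{K+\phi_t(K)\mid K\in\cL_G\}
\]
for a linear map $\phi_t:\cL_G\to\cL_G^\perp$. Put $\phi=\phi_1$. If $B$ is
$A_c$ with end colors $a,b$, or $B=E_a$ and $b=a$, then
\begin{equation}\label{eq:phi}
\phi_t(B)[p,q]=t^{u_a+u_b-u_p-u_q}\,\phi(B)[p,q].
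\end{equation}
As $\phi_t\to0$, the exponent is positive whenever $\phi(B)[p,q]\ne0$. So
$\phi_t$ is polynomial in $t$, with $\phi_0=0$.

By Lemma~\ref{lm:proj}, $\pi(X_\cL)$ is dense in $X_G$. We regard $z_p$ and
$s_c$ as coordinates on $\Sym^n$ by choosing one position of each color.
They are algebraically independent on $X_\cL$.

We will work with matrix-valued functions $F$ of $\Omega=\Omega(z,s)$,
where $z>0$, whose entries are linear combinations of monomials
$z^\alpha s^\beta$. Such an $F$ has \emph{weight} $w$ if
\[
t^uF(t^{-u}\Omega t^{-u})t^u=t^wF(\Omega)\qquad(t>0).
\]
A single monomial in a single position always has a weight. We call $F$
\emph{linear} if it is the restriction of a linear map on $W_G$. Since
distinct monomials are linearly independent, this means that every
monomial in $F$ occurs in~\eqref{eq:Omega}.

\begin{lemma}\label{lm:exp}
Each outer coordinate in the support of $X_\cL$ satisfies a relation
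\begin{equation}\label{eq:rel}
\sigma_{ij}^m=z^{m\alpha}s^{m\beta}
\end{equation}
on $X_\cL$, where $m\ge1$, $\alpha$ is rational, $\beta$ is nonnegative and
integral, and $z^\alpha s^\beta$ has total degree one. The monomial
$z^\alpha s^\beta$ in position $(i,j)$ has a positive integer weight. If
$\Xi_w(\Omega)$ is the outer matrix formed by those monomials that have
weight $w$, then
\[
\Sigma_t(\Omega):=\Omega+\sum_{w\ge1}t^w\,\Xi_w(\Omega)\in X_{\cL_t}
\]
for all $t>0$ and all real $\Omega=\Omega(z,s)$ with $z>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:toric} gives~\eqref{eq:rel} with rational $\alpha$ and
$\beta$. The total degree is one because $X_\cL$ is a cone. If the weight
is $w\in\Q$, then $\sigma_{ij}^m=t^{mw}z^{m\alpha}s^{m\beta}$ on
$X_{\cL_t}$.

By the implicit function theorem, near $(z,s,t)=(1,0,0)$ there is an
analytic function $K(z,s,t)\in\cL_G$ such that $(K+\phi_t(K))^{-1}$ has
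coordinates $(z,s)$. Its $(i,j)$ entry is analytic, vanishes at $t=0$, and
has $m$-th power $t^{mw}z^{m\alpha}s^{m\beta}$. Its orders of vanishing
along $t=0$ and $s_c=0$ are thus $w$ and $\beta_c$. So $w$ is a positive
integer and $\beta_c$ is a nonnegative integer.

The last statement holds for $s>0$ by Lemma~\ref{lm:toric}(2), and then
for all $s$ because $\Sigma_t$ is polynomial in $s$.
\end{proof}

Our goal is to show that all $\Xi_w$ are linear. One kind of nonlinear
monomial escapes the infinitesimal argument of the next section, so we
exclude it now.

\begin{lemma}\label{lm:iso}
Let $r$ be a color of isolated vertices of $G$. If a monomial $z^\alpha$,
not involving $s$, occurs in some $\Xi_w$, then $\alpha_r\ge0$.
\end{lemma}

\begin{proof}
It suffices to find a point of $X_\cL$ with $z_r=0$ and $z_p\neq0$ for all
$p\ne r$. Indeed, if $\alpha_r<0$, then~\eqref{eq:rel} with denominators
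cleared fails at such a point. If $\phi(E_r)=0$, then $E_r\in\cL$, and we
take $\lim_{\tau\to\infty}(K+\tau E_r)^{-1}$ for a positive definite
$K\in\cL$. So assume that $\phi(E_r)\ne0$.

\emph{A partial degeneration.} Lower $u_r$ and keep the other $u_p$ fixed.
Since $r$ is not an end color, the exponents in~\eqref{eq:phi} do not
decrease for $B\ne E_r$. For the nonzero submatrices of $\phi(E_r)$ they
decrease strictly, because $\phi(E_r)[r,r]=0$. Stop when the first of them
reaches zero. The resulting vector $u'$ is integral, since $u$ is even.
With $G'=G-V_r$ we get
\[
\cL':=\cL^{u'}=\cL_{G'}\oplus\R(E_r+B'),\qquad
B'=\begin{pmatrix}B''&-C^T\\-C&0\end{pmatrix},
\]
where $V_r$ is listed last and $0\ne B'\in\cL_G^\perp$ consists of some of
the submatrices of $\phi(E_r)$. We still have $(\cL')^u=\cL_G$. Hence
$\cL'$ contains a positive definite matrix, its ideal is toric, and
Lemmas~\ref{lm:proj} and~\ref{lm:exp} apply to $\cL'$ and $u$.

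Let $M$ be the component of $B''-C^TC$ orthogonal to $\cL_{G'}$. By the
Schur complement formula, the inverses of the general elements of $\cL'$
are
\begin{equation}\label{eq:schur}
\begin{pmatrix}P&PC^T\\CP&\kappa^{-1}\Id+CPC^T\end{pmatrix},
\qquad P=(K'+\kappa M)^{-1},\quad K'\in\cL_{G'},\ \kappa\neq0.
\end{equation}

\emph{We show that $M=0$.} For small $\kappa$, choose $K'=K'(\kappa)$
analytically, with $K'(0)=\Id$, so that $P$ has coordinates $z_p=1$ for
$p\ne r$ and $s=0$. The inner part of~\eqref{eq:schur} lies in $X_G$, so it
is the diagonal matrix $\Omega(z,0)$. The function
$\tau=1/z_r=\kappa+O(\kappa^2)$ is a local parameter. By~\eqref{eq:rel},
each outer entry of $P$ and each entry of $CP$ is zero or $\pm\tau^e$, and
$e$ is a nonnegative integer by analyticity. This has two consequences.

First, $CP$ is constant in the positions where $C$ is nonzero. So
$\tr(CPC^T)=\|C\|^2$, and
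\[
z_r=\kappa^{-1}+\gamma,\qquad \gamma:=\|C\|^2/|V_r|.
\]
Second, $P=\Id+\sum_{e\ge1}\tau^eP_e$ is a polynomial whose coefficients
$P_e$ are outer and have disjoint supports. Differentiating at $0$ gives
$P_1+M\in\cL_{G'}$. Both $P_1$ and $M$ are orthogonal to $\cL_{G'}$, so
$P_1=-M$. Therefore
\[
\frac{d}{d\tau}\log\det P
=\Big\langle K'+\kappa M,\sum_ee\tau^{e-1}P_e\Big\rangle
=-\kappa\|M\|^2=-\frac{\tau\|M\|^2}{1-\gamma\tau}.
\]
This is an identity of rational functions of $\tau$. The logarithmic
derivative of a polynomial tends to zero as $\tau\to\infty$, so $M=0$.

\emph{The required point.} If also $C=0$, then
$B'\in\cL_G\cap\cL_G^\perp=0$, a contradiction. Hence $\gamma>0$. Take
$K'=\Id$ in~\eqref{eq:schur}, and let $\kappa$ run through a short closed
interval around $-1/\gamma$. This is a segment of invertible matrices in
$\cL'$ on whose inverses $z_r=\kappa^{-1}+\gamma$ changes sign, while the
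other $z_p$ equal $1$. For small $t$, a nearby segment in
$t^{-u'}\cL t^{-u'}$ therefore contains a matrix whose inverse has $z_r=0$
and all other $z_p\ne0$. A diagonal congruence takes this inverse to the
required point of $X_\cL$.
\end{proof}

\section{A toric model is congruent to its degeneration}\label{sec:Rigid}

We keep the notation of Section~\ref{sec:Deg}. A linear map
$\eta:W_G\to W_G$ is \emph{tangent} if $\eta(\Omega)\in\Omega\cL_G\Omega$
for all positive definite $\Omega\in X_G$. The maps $\exp(\tau\eta)$ then
preserve $X_G$; see for instance \cite[Section~2]{BDGMM}.

\subsection{First-order deformations}

The next proposition is the heart of the proof. It rests on the fact that
the monomials in $\Xi_w$ have positive coefficients.

\begin{proposition}\label{prop:first}
Let $w\geq1$, and let $F$ be the sum of $\Xi_w$ and a linear function
$W_G\to\Sym^n$ of weight $w$. Suppose that there is a linear map
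$\psi:\cL_G\to\cL_G^\perp$ with
\begin{equation}\label{eq:first}
KF(K^{-1})K\equiv\psi(K)\pmod{\cL_G}
\end{equation}
for all positive definite $K\in\cL_G$. Then $F$ is linear. The matrix
$N=\sum_pF(E_p)E_p$ satisfies $t^uNt^{-u}=t^wN$, and the map
$\Omega\mapsto F(\Omega)-N\Omega-\Omega N^T$ is tangent.
\end{proposition}

\begin{proof}
Write $F=\Psi+\Theta$, where $\Psi$ is linear and $\Theta$ consists of the
nonlinear monomials of $\Xi_w$. With $Z=\sum_pz_pE_p$, we have
\[
\Omega(z,s)=Z+\sum_cs_cA_c+O(s^2).
\]
So the coefficients of $z_p$ and $s_c$ in $F$ are $\Psi(E_p)$ and
$\Psi(A_c)$. The coefficient of any other monomial of degree at most one
in $s$ is a nonnegative outer matrix. Note that outer symmetric matrices
lie in $\cL_G^\perp$.

Since $\Psi$ has weight $w>0$, we have $\Psi(E_p)[p,p]=0$, and
$\Psi(A_c)[a,b]=0$ if $c$ has end colors $a,b$. For the same reason,
$N=\sum_p\Psi(E_p)E_p$ satisfies $t^uNt^{-u}=t^wN$. Subtracting
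$N\Omega+\Omega N^T$ from $F$ changes the left-hand side
of~\eqref{eq:first} by the linear function $KN+N^TK$, so it preserves the
hypotheses. After this subtraction,
\begin{equation}\label{eq:norm}
\text{the coefficient of $z_q$ in $F[p,q]$ is zero, for all $p$ and $q$.}
\end{equation}
It remains to prove that now $\psi=0$. For then
$F(\Omega)\in\Omega\cL_G\Omega\subseteq W_G$ is inner, so $\Theta=0$ and
$F$ is tangent. Expand
\[
F=F_0(z)+\sum_cs_cF_c(z)+O(s^2).
\]

\emph{Order zero in $s$.} At $s=0$, equation~\eqref{eq:first} reads
$F_0\equiv Z\psi(Z^{-1})Z$. Thus $\psi(E_r)[p,q]$ is obtained from the
coefficient of $z_pz_q/z_r$ in $F_0[p,q]$ by projecting to $\cL_G^\perp$.
If $r\in\{p,q\}$, this coefficient vanishes by~\eqref{eq:norm}. Otherwise
the monomial is nonlinear. Hence $\psi(E_r)$ is a nonnegative outer
matrix. By Lemma~\ref{lm:iso}, it is zero if $r$ is a color of isolated
vertices.

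\emph{Order one in $s$.} Let $c$ have end colors $a,b$. The coefficient of
$s_c$ in~\eqref{eq:first} gives
\[
F_c-A_cZ^{-1}F_0-F_0Z^{-1}A_c\equiv-\frac{Z\psi(A_c)Z}{z_az_b}
\pmod{\cL_G}.
\]
We compare the coefficients of $\mu=z_pz_q/(z_az_b)$ in the submatrices
$[p,q]$. The submatrix $(A_cZ^{-1}F_0)[p,q]$ vanishes unless $p$ is an end
color of $c$, say $p=a$. In that case it equals $A_c[a,b]F_0[b,q]/z_b$ and
$\mu=z_q/z_b$, so it contributes nothing by~\eqref{eq:norm}. The same holds
for the transposed term. The coefficient of $\mu$ in $F_c[p,q]$ is zero if
$\mu=1$, because $\Psi(A_c)[a,b]=0$, and is nonnegative and outer
otherwise. Hence $-\psi(A_c)$ is a nonnegative outer matrix.

\emph{The Laplacian.} By Lemma~\ref{lm:basic}, the Laplacian of $G$ is
$\Delta=\sum_r\deg(r)E_r-\sum_cA_c\in\cL_G$. We have shown that
\begin{equation}\label{eq:lap}
\psi(\Delta)=\sum_r\deg(r)\,\psi(E_r)+\sum_c\big(-\psi(A_c)\big)
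\end{equation}
is a sum of nonnegative outer matrices. Take $K=\Delta+\epsilon\,\Id$.
By~\eqref{eq:PF} with $x=h=\one$, all coordinates $z_p$ and $s_c$ of
$K^{-1}$ are of exact order $1/\epsilon$. The monomials in $F$ have total
degree one, so $F(K^{-1})=O(1/\epsilon)$. The indicator vector $\one_H$ of
a component satisfies $K\one_H=\epsilon\one_H$. For distinct components
$H$ and $H'$, equation~\eqref{eq:first} therefore gives
\[
\one_H^T\psi(K)\one_{H'}=\epsilon^2\,\one_H^TF(K^{-1})\one_{H'}=O(\epsilon).
\]
Letting $\epsilon\to0$, we see that the entries of $\psi(\Delta)$ sum to
zero. So every summand in~\eqref{eq:lap} vanishes. The colors with
$\deg(r)=0$ were treated above, and hence $\psi=0$.
\end{proof}

\subsection{Construction of the congruence}

\begin{proposition}\label{prop:cong}
All $\Xi_w$ are linear. There is an outer matrix $N$, with $N_{ij}=0$
unless $u_i>u_j$, such that $X_\cL=(\Id+N)X_G(\Id+N)^T$.
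\end{proposition}

\begin{proof}
For $h\in\Z$, let $\Sym_h$ be the space of symmetric matrices whose rows
$i$ with $u_i<h$ vanish. Call a linear map on $W_G$ \emph{raising} if it
maps $W_G\cap\Sym_h$ into $\Sym_{h+1}$ for all $h$. Sums and compositions
of raising maps are raising.

We construct outer matrices $N_k$ with $t^uN_kt^{-u}=t^kN_k$, and tangent
raising maps $\eta_k$ of weight $k$. Suppose that this has been done for
$1\le k<w$, that $\Xi_k$ is linear for these $k$, and that
\begin{equation}\label{eq:ind}
\Sigma_t(g_t\Omega)=U_t\Omega U_t^T+O(t^w)
\end{equation}
for positive definite $\Omega\in X_G$, where
\[
U_t=\Id+\sum_{k<w}t^kN_k,\qquad
g_t=\exp(-t\eta_1)\cdots\exp(-t^{w-1}\eta_{w-1}).
\]
This holds for $w=1$. Let $F(\Omega)$ be the coefficient of $t^w$ in
$\Sigma_t(g_t\Omega)-U_t\Omega U_t^T$. It is the sum of $\Xi_w$ and a
linear function of weight $w$.

For small $t$, the space $U_t^T\cL_tU_t$ is the graph of a linear map
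$\psi_t:\cL_G\to\cL_G^\perp$ that is analytic in $t$, with $\psi_0=0$. By
Lemma~\ref{lm:exp} this space contains the inverse of
$U_t^{-1}\Sigma_t(g_t\Omega)U_t^{-T}$. With $K=\Omega^{-1}$, that inverse
equals
\[
K-t^wKF(\Omega)K+O(t^{w+1}).
\]
So the component of $KF(\Omega)K$ in $\cL_G^\perp$ is
$-\lim_{t\to0}t^{-w}\psi_t(K)$, which is linear in $K$.
Proposition~\ref{prop:first} now shows that $F$, and hence $\Xi_w$, is
linear, and that
\[
F(\Omega)=N_w\Omega+\Omega N_w^T+\eta_w(\Omega),\qquad
N_w=\sum_pF(E_p)E_p,
\]
with $\eta_w$ tangent of weight $w$.

The matrices $\Xi_k$, and $N_k\Omega$ for $k<w$, are outer. So
$\pi(F(\Omega))$ is the coefficient of $t^w$ in
\[
(g_t\Omega-\Omega)-\pi\big((U_t-\Id)\Omega(U_t-\Id)^T\big).
\]
Hence $\pi\circ F$ is raising. In particular $\pi(F(E_p))E_p=0$ for all
$p$, so $N_w$ is outer. It follows that $\eta_w=\pi\circ F$, which is
raising. Replacing $U_t$ by $U_t+t^wN_w$ and $g_t$ by
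$g_t\exp(-t^w\eta_w)$ gives~\eqref{eq:ind} with $w+1$ in place of $w$.

The weights of nonzero linear functions are bounded, so $N_k$ and $\eta_k$
vanish for large $k$. Raising endomorphisms are nilpotent. Thus
$\Sigma_t(g_t\Omega)$ and $U_t\Omega U_t^T$ stabilize to polynomials in $t$
that agree to all orders. At $t=1$ we obtain
$U_1X_GU_1^T\subseteq X_\cL$, and equality holds by dimension. Take
$N=\sum_kN_k$.
\end{proof}

\subsection{Proof of the implication $\Rightarrow$ in
Theorem~\ref{thm:Full}}

We show that the matrix $N$ of Proposition~\ref{prop:cong} is admissible.
It is nilpotent and outer. Since the $\Xi_w$ are linear, every nonzero
outer entry of $\Sigma_1(\Omega)$ is an entry of $\Omega$. The matrices
$\Sigma_1(\Omega)$ are Zariski dense in $X_\cL$, so (A3) holds. Moreover,
\eqref{eq:inner} and $\pi(X_\cL)\subseteq X_G$ give
\begin{equation}\label{eq:stay}
\Omega+\pi(N\Omega N^T)\in X_G\qquad\text{for all }\Omega\in X_G.
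\end{equation}

Suppose that row $i$ of $N$ is nonzero for a cut vertex $i$, of color $r$.
Removing $i$ splits its component into at least two pieces. In two of them
choose vertices $j$ and $l$ as far from $i$ as possible. These are not cut
vertices, so by Lemma~\ref{lm:basic} they do not have color $r$. On $X_G$
we have $\sigma_{jl}\sigma_{ii}=\sigma_{ji}\sigma_{il}$.

Take a positive definite $\Omega^0\in X_G$ with $\omega^0_{jl}\ne0$, and put
\[
D=t^{-u}(\Id-E_r),\qquad \Omega=D\Omega^0D\in X_G,\qquad P=N\Omega N^T.
\]
Then $P$ is positive semidefinite. Row $i$ of $N$ is supported outside
$V_r$, so $P_{ii}>0$. Row $i$ of $\Omega$ is zero, so~\eqref{eq:stay} gives
$(\omega_{jl}+P_{jl})P_{ii}=P_{ji}P_{il}$. Therefore
\[
t^{-u_j-u_l}|\omega^0_{jl}|=|\omega_{jl}|\le2\sqrt{P_{jj}P_{ll}}
=O(t^{2-u_j-u_l})\qquad(t\downarrow0),
\]
where the last estimate holds because $N_{jk}=0$ unless $u_k\le u_j-1$, and
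likewise for $l$. This contradiction proves (A1).

Finally, let $\Omega=\Omega(z,s)$ be positive definite. The matrix
in~\eqref{eq:stay} is then some $\Omega(z',s')$. By (A1), the parameters
$(z',s')$ agree with $(z,s)$ on the colors of cut vertices and of edges at
cut vertices. By~\eqref{eq:Omega}, the two matrices agree at all pairs of
distinct non-adjacent vertices. So their difference lies in $\cL_G$. By
linearity, (A2) holds. This completes the proof of
Theorems~\ref{thm:Full} and~\ref{thm:Main}. \hfill$\square$

\section{Consequences and limitations}\label{sec:End}

\begin{proof}[Proof of Corollary~\ref{cor:Cons}]
Let $G$ and $U$ be as in Theorem~\ref{thm:Full}. By (R1) and (R2), each
$K\in\cL_G$ preserves the vectors that are constant on all $V_p$, and so
does $K^{-1}$. Hence the $i$-th row sum of $\Omega(z,s)$ depends only on
$\lambda(i)$. Two components that share a color have the same vertex
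colors, again by (R1) and (R2), and so they carry the same set of
monomials~\eqref{eq:Omega}. Thus $X_G$, and with it $X_\cL$, is linearly
isomorphic to a product of varieties $X_H$ of connected triangle-regular
block graphs $H$. For such $H$, the ideal $I_H$ is generated by linear and
quadratic binomials \cite[Theorem~3.1]{BDM}. This proves the first claim.

For a positive definite sample covariance matrix $S$, the maximum
likelihood estimate is the unique positive definite
$\widehat\Sigma\in X_\cL$ with $\widehat\Sigma-S\in\cL^\perp$; see
\cite{SU}. Hence $\widehat\Sigma=U\Omega(z,s)U^T$, where $z_p$ and $s_c$
are the averages of the entries of $U^{-1}SU^{-T}$ over the color classes
of $G$.
\end{proof}

We end with two examples showing that ``toric'' cannot be replaced by
``binomial'' in Theorem~\ref{thm:Colored}(1) or in Theorem~\ref{thm:Main}.

\begin{example}
The matrices $\left(\begin{smallmatrix}x&y\\y&y\end{smallmatrix}\right)$
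come from a colored edge that is not separated. The ideal is generated by
the binomial $\sigma_{11}+\sigma_{12}$.
\end{example}

\begin{example}
Let $\cL\subseteq\Sym^4$ be the real form of the space of Hermitian
$2\times2$ matrices:
\[
\begin{pmatrix}v&0&x&-y\\0&v&y&x\\x&y&w&0\\-y&x&0&w\end{pmatrix}.
\]
It is closed under inversion, so $I_\cL$ is binomial. Its elements have
even rank, and its determinant is $(vw-x^2-y^2)^2$. Suppose that $\cL$ were
congruent to $\cL_G$ for a triangle-regular $G$ with $m$ vertex colors.
The invariant subspace of color-constant vectors would give a factor of
the determinant that is a symmetric $m\times m$ determinant of linear
forms. So $m\in\{2,4\}$. But $m=2$ gives a quadric of rank at most three,
and $m=4$ gives matrices $E_p$ of rank one. Both are impossible.
\end{example}

We have not classified the linear concentration models that are binomial
with arbitrary coefficients. Nor do we settle which colored graphs become
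binomial after a linear coordinate change; the computations in
\cite{BDGMM} show that Corollary~\ref{cor:GL} fails for them in both
directions.

\end{document}
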